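# Exact exit probability of one-dimensional outflow dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the exit problem for one-dimensional outflow dynamics (the Sznajd model) on a ring of arbitrary size. For random initial conditions, and for a large class of correlated ones, the exit probability equals the initial mean fraction of up-up pairs among all agreeing pairs. This holds for the original rule, the modified rule and every range of influence. It proves that the formula found with the Kirkwood approximation is exact in the thermodynamic limit, explains why, and gives the finite-size correction. We also treat groups of $q\ge3$ convincing spins at small density, and prove that neither of the two formulas proposed for that case is exact.

## Introduction

Outflow dynamics [1] models the spread of an opinion from a unanimous group to its surroundings (see [2] for a review). In one dimension every site carries a spin $\pm1$. An agreeing pair of neighbours imposes its state on the adjacent sites, and a disagreeing pair does nothing. Our subject is the exit probability $P_+$, the probability of ending with all spins up, when initially each spin is up with probability $p$.

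Slanina, Sznajd-Weron and Przybyła [3] and Lambiotte and Redner [4] applied the Kirkwood approximation, following Mobilia and Redner [5], and obtained

$$P_+\simeq\frac{p^2}{p^2+(1-p)^2}.\tag{1}$$

For correlated initial conditions the result of [3] is

$$C_0(\infty)\simeq\frac{2C_0(0)}{1+C_1(1;0)},\tag{2}$$

where $C_0(t)$ is the magnetization and $C_1(1;t)$ is the nearest-neighbour correlation. Both formulas matched simulations, even where the decoupling behind them failed.

Galam and Martins [6] suggested that the smooth curve (1) might be a finite-size effect hiding a step function. Castellano and Pastor-Satorras [7] concluded that (1) is exact. They derived it for a rule in which one update orders the whole system. For the actual model they relied on the numerical observation that $P_+$ does not depend on the range of influence, and on a heuristic division of the evolution into two stages.

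Przybyła, Sznajd-Weron and Tabiszewski [8] considered groups of $q$ spins. They assumed, explicitly as a guess, that the ratio of the mean numbers of unanimous up and down groups is conserved, which gives

$$P_+\simeq\frac{p^q}{p^q+(1-p)^q}.\tag{3}$$

Large simulations by Timpanaro and Prado [9] showed deviations from (3) for $q=3,4,5$, but none for $q=2$. Timpanaro and Galam then derived a more accurate formula by assuming a separation of time scales [10]. They also pointed out that the Kirkwood assumptions are mutually inconsistent [11]. To our knowledge (1) has not been proved, and no exact formula for rings of general size has been given.

In this paper we prove that on every ring

$$P_+=\left\langle\frac{A_+}{A_++A_-}\right\rangle_{t=0},\tag{4}$$

where $A_+$ and $A_-$ count the up-up and down-down pairs of neighbours. We deduce (1) with its $1/L$ correction and the independence of range observed in [7]. We prove (2) for Markov initial conditions and show that it fails for some others. Finally, we show that for $q\geq3$ both (3) and the formula of [10] are wrong at order $p^{q+1}$. No simulations are used.

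## Exact solution in 1D

We consider a ring of $L\ge3$ spins $\sigma(x)=\pm1$. A bond is *active* if its two spins agree, and their common value is its sign. Any other bond is a *wall*. We write

$$n=A_++A_-,\qquad F=A_+/n,$$

with $F=0$ for the alternating states, which are frozen.

Several rules can be treated at once. Let each active bond, at rate $\omega_{ij}$, impose its sign on the $i$ nearest sites to its left and the $j$ nearest sites to its right. Here $i+j\geq1$, and the set of nonzero rates is finite and nonempty. Examples are:

- the original rule, $\omega_{11}=1$;
- the modified rule of [3], $\omega_{10}=\omega_{01}=1$;
- the rule of range $j$ of [7], $\omega_{jj}=1$.

Random sequential updating has the same exit probability as this continuous-time process. The acting bond stays active, and its domain can grow until it covers the ring. Hence every non-alternating state ends in consensus, and

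$$P_+=\lim_{t\to\infty}\langle F\rangle_t.\tag{5}$$

Let $s_1,\dots,s_n$ be the signs of the active bonds in cyclic order. Between active bonds $i$ and $i+1$ there are $2k_i$ walls if $s_i=s_{i+1}$, and $2k_i+1$ walls otherwise. This defines integers $k_i\geq0$. If $\nu$ is the number of sign changes in the cyclic sequence $s$, then

$$L=n+2\sum_ik_i+\nu.\tag{6}$$

Two states of the ring have the same *type* if they have the same $A_+$, the same $A_-$, and the same sequence $(k_i)$ up to a cyclic shift. A distribution is *balanced* if states of the same type are equally probable. In particular, it is balanced if the probability of a state depends only on $A_+$ and $A_-$.

We shall prove that **$\langle F\rangle_t$ is independent of time for every balanced initial distribution.** Together with (5), this gives (4).

### Reduced dynamics

Mark one active bond as the *root* and give it the number 1. Up to rotation, a state with a root is the same thing as a word

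$$w=(s_1,k_1,\dots,s_n,k_n).$$

We consider all words together, the ring size being given by (6). The two kinds of word with $L\le2$ are consensus states and do not evolve.

Let $\theta$ move the root to the next active bond. Let $\rho$ be the move in which the root converts one site on its right. It acts as follows.

**(a)** If $k_1\geq1$, the spins $s,s,-s,s$ become $s,s,s,s$. Two walls turn into active bonds, so

$$(s_1,k_1,\dots)\to(s_1,0,s_1,0,s_1,k_1-1,\dots).$$

**(b)** If $k_1=0$, then $s_2$ is replaced by $s_1$. In addition, $k_2$ increases by one if and only if $s_1=s_3\neq s_2$ before the move.

To check (b), note that nothing happens if $s_2=s_1$. Otherwise $s,s,-s,-s$ becomes $s,s,s,-s$. The second active bond moves next to the root and changes sign, and the following gap gains one wall. This raises $k_2$ exactly when that gap was odd. Indices are cyclic, so $s_3=s_1$ when $n=2$.

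The move $\lambda$ to the left is the mirror image of $\rho$. After $\rho$, the bond immediately to the right of the root is active and has the same sign. Converting $j$ sites on the right is therefore the map $\theta^{-j}(\theta\rho)^j$, and similarly on the left. Thus the update $U_{ij}$ made by the root is a composition of $\rho$, $\lambda$ and $\theta^{\pm1}$. On functions that do not depend on the choice of root, the generator is

$$Gf=\sum_{l=0}^{n-1}\sum_{i,j}\omega_{ij}\left(f\circ U_{ij}\circ\theta^{l}-f\right).\tag{7}$$

### Conservation law

We weight the signs with products of matrices, a device familiar from exclusion processes [12]. Let $a,b,c$ be indeterminates, let $I$ be the unit matrix, and put

$$T=\begin{pmatrix}a&b\\ b&c\end{pmatrix},$$

with rows and columns labelled by $+,-$. The Cayley–Hamilton theorem gives

$$T^2=(a+c)\,T-ac\,I+b^2I.\tag{8}$$

A *skeleton* is a sequence $S=(k_1,M_1,\dots,k_n,M_n)$ with each $M_i\in\{I,T\}$. For any function $f$ of words, define

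$$[f]_S=\sum_{s_1,\dots,s_n}f(s_1,k_1,\dots,s_n,k_n)\prod_{i=1}^nM_i(s_i,s_{i+1}),$$

and let $M(S)=M_1\cdots M_n$. All the $M_i$ commute. Hence the terms with $s_l=+$ have total weight $M(S)_{++}$, whatever $l$ is. Averaging over $l$ gives

$$[F]_S=M(S)_{++}.\tag{9}$$

Call a map $U$ of words *admissible* if for every skeleton $S$ there are finitely many coefficients $u_{S'}$, independent of $f$, such that

$$[f\circ U]_S=\sum_{S'}u_{S'}[f]_{S'},\qquad\sum_{S'}u_{S'}M(S')=M(S).\tag{10}$$

A composition of admissible maps is admissible. The shifts $\theta^{\pm1}$ are admissible, since they only permute the matrices cyclically. We now show that $\rho$ is admissible.

In case (a), a single skeleton $S'$ appears. It is obtained by replacing $(k_1,M_1)$ with $(0,I,0,I,k_1-1,M_1)$, and $M(S')=M(S)$.

In case (b) we may assume $n\ge2$, since otherwise $\rho$ does nothing. The old value of $s_2$ is summed over with weight $M_1(s_1,s_2)M_2(s_2,s_3)$. Its new value equals $s_1$, which is enforced by a factor $I$.

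- If $M_1$ or $M_2$ equals $I$, terms with $s_1=s_3\ne s_2$ have zero weight. Then $(0,M_1,k_2,M_2)$ is replaced by $(0,I,k_2,M_1M_2)$, and $M(S)$ is unchanged.
- If $M_1=M_2=T$, the terms with $s_1=s_3\neq s_2$ have weight $b^2$ for *both* values of $s_1$, so they form the matrix $b^2I$. The other terms leave $k_2$ unchanged and form the matrix $T^2-b^2I$.

By (8), the expansion in the last case is

$$(0,T,k_2,T)\to(a+c)\,(0,I,k_2,T)-ac\,(0,I,k_2,I)+b^2\,(0,I,k_2+1,I),$$

with the rest of the skeleton unchanged. The second condition in (10) is again the identity (8).

So $\rho$ is admissible, and by reflection so is $\lambda$. Consequently every map in (7) is admissible. The number $n$ is fixed by the skeleton, so for root-independent $f$ we obtain

$$[Gf]_S=\sum_{S'}v_{S'}[f]_{S'},\qquad\sum_{S'}v_{S'}M(S')=0.\tag{11}$$

Equations (9) and (11) give $[GF]_S=0$ for every skeleton. Applying (11) to $f=GF,G^2F,\dots$ gives $[G^mF]_S=0$ for every $m\geq1$ and every $S$. A given skeleton involves finitely many ring sizes, and on each of them $G$ is a finite matrix. We may therefore sum the exponential series:

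$$\left[e^{tG}F-F\right]_S=0.\tag{12}$$

Now take all $M_i=T$. The weight of a word is then

$$a^{A_+-\nu/2}\,c^{A_--\nu/2}\,b^{\nu}.$$

Since (12) is a polynomial identity, the coefficient of each monomial vanishes. By (6), this says that $e^{tG}F-F$ sums to zero over the words with given $(k_i)$, $A_+$, $A_-$ and $L$.

Add these identities over the distinct cyclic shifts of $(k_i)$. Each state of a given type has $n$ possible roots, and each word represents $L$ rooted states. Hence $e^{tG}F-F$ sums to zero over the states of each type. For a balanced distribution this means

$$\langle F\rangle_t=\langle F\rangle_0,\tag{13}$$

which proves (4). The answer does not contain the rates $\omega_{ij}$. The original rule, the modified rule and the rules of longer range thus have exactly the same exit probability on every ring.

### Random initial conditions

A state has $N=(L+A_+-A_-)/2$ up spins, so independent spins give a balanced distribution. The number of states whose $N$ up spins form $J$ domains is

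$$\Omega(N,J)=\frac LJ\binom{N-1}{J-1}\binom{L-N-1}{J-1}.$$

These states have $A_+=N-J$ and $n=L-2J$. The exact exit probability is therefore

$$P_+=p^L+\sum_{N=1}^{L-1}p^N(1-p)^{L-N}\sum_{1\le J<L/2}\Omega(N,J)\,\frac{N-J}{L-2J}.\tag{14}$$

To expand this at large $L$ and fixed $p\in(0,1)$, put

$$Z=p^2+(1-p)^2,\qquad Y=A_+-\frac{p^2}{Z}\,n,\qquad\delta n=n-ZL.$$

Both $Y$ and $\delta n$ have zero mean, and $F=p^2/Z+Y/n$ whenever $n>0$. Only equal or adjacent bonds are correlated. Hence $\langle A_+\delta n\rangle=L(p^2+2p^3-3p^2Z)$, and the same holds for $A_-$ with $p\to1-p$. This gives

$$\langle Y\delta n\rangle=2Lp^2(1-p)^2(2p-1)/Z.$$

The third joint moments of $Y$ and $\delta n$ are $O(L)$, the fourth are $O(L^2)$, and the event $n<ZL/2$ is exponentially unlikely. Expanding $1/n$ to second order in $\delta n$ gives $\langle F\rangle=p^2/Z-\langle Y\delta n\rangle/(ZL)^2+O(L^{-2})$, that is,

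$$P_+=\frac{p^2}{p^2+(1-p)^2}-\frac{2p^2(1-p)^2(2p-1)}{\left[p^2+(1-p)^2\right]^3}\,\frac1L+O(L^{-2}).\tag{15}$$

Formula (1) is thus the exact limit, and the exit probability does not approach a step function.

### Kirkwood approximation

We next consider the infinite chain, which is the setting of (2). We use the standard construction in which every possible update has its own Poisson clock [13]. An influence spreads along a chain of successive rings of the clocks. The expected number of chains of $m$ rings that reach a given site by time $t$ is at most $(\mathrm{const}\cdot t)^m/m!$. It follows that

$$\mathrm{Prob}(\text{a site is influenced from beyond distance }R\text{ by time }t)\le e^{Kt-R},\tag{16}$$

where $K$ depends only on the rule.

Let the initial spins form a stationary Markov chain with positive transition probabilities $\pi(\sigma,\sigma')$. Independent spins are a special case. On the ring, use weights proportional to $\prod_x\pi(\sigma(x),\sigma(x+1))$. The two kinds of wall are equally numerous, so these weights depend only on $A_\pm$ and are balanced.

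Initial correlations decay exponentially, and by (16) so do the correlations at any fixed time $t$. Hence, as $L\to\infty$, $A_\pm/L$ converges in probability to $[1\pm2C_0(t)+C_1(1;t)]/4$. Moves (a) and (b) never decrease $n$, so the limit of $n/L$ is positive. Equation (13) becomes

$$\frac{C_0(t)}{1+C_1(1;t)}=\frac{C_0(0)}{1+C_1(1;0)}\qquad\text{for all }t.\tag{17}$$

This proves the assumption of [8] for $q=2$.

It also explains the success of [3,4]. The Kirkwood equations for $\psi\simeq C_0$ and $\phi\simeq C_1$ are $\dot\psi=(1-\phi)\psi$ and $\dot\phi=1-\phi^2$. They conserve $\psi/(1+\phi)$, which is the exact invariant (17). The approximate solution therefore follows the correct curve in the $(C_0,C_1)$ plane, whatever its error in the time dependence.

To obtain (2) it remains to show that $C_1(1;t)\to1$. We do this for the modified rule, for which (2) was proposed.

Let $e_l(t)$ be the probability that $l$ given consecutive bonds are all walls, with $e_0=1$. Then $h_l=e_l-e_{l+1}$ is the probability of an active bond followed by $l$ walls. Moves from the left destroy a run of $l$ walls at rate $h_l+h_{l+1}$ and create one at rate at most $h_{l-1}$. The same holds for moves from the right, so

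$$\dot e_l\le2\,(e_{l-1}-2e_l+e_{l+2}),\qquad l\ge1.$$

Choose $z<1$ so close to 1 that $z^{-1}-2+z^2\le0$ and $e_l(0)\le Bz^l$ for some $B\geq1$. The right-hand side of the differential inequality is the generator of a random walk, so the comparison principle gives $e_l(t)\le Bz^l$ at all times.

Suppose that a window of $l$ bonds contains an active bond and at least three walls. Two of the walls lie on the same side of the active bond, and the nearer one can be pushed into the next. So an annihilation occurs in the window within unit time, with probability bounded below by a positive constant depending on $l$.

The wall density $e_1$ is nonincreasing and converges. The probability of such a window must therefore tend to zero. It follows that $e_1(\infty)\le2/l+Bz^l$ for every $l$. Hence $e_1(\infty)=0$, and (17) turns (2) into an equality.

## Correlated initial conditions

Formula (4) covers both correlated examples of [3], as well as many others.

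1. **Two clusters**, of $N$ up spins and $L-N$ down spins. States with two walls and given $A_\pm$ are rotations of one another. Hence $P_+=(N-1)/(L-2)$ for $1\le N\le L-1$.

2. **Isolated up spins**, for example a periodic arrangement of period at least 3. Here $F=0$ on the whole type, so $P_+=0$.

3. **Exactly $N$ up spins placed at random.** For $1\le N\le L-1$, $P_+$ is the inner sum in (14) divided by $\binom LN$.

4. **The equilibrium Ising chain**, at any field and positive temperature, with coupling of either sign. This is the Markov case above. Equation (4) holds for each $L$, and $P_+\to\frac12+C_0(0)/[1+C_1(1;0)]$ as $L\to\infty$.

Some restriction on the initial condition is necessary. Take the modified rule on a ring of $6l$ sites, starting from

$$\underbrace{\uparrow\cdots\uparrow}_{l}\;\underbrace{\downarrow\uparrow\cdots\downarrow\uparrow}_{2l}\;\underbrace{\uparrow\cdots\uparrow}_{l}\;\underbrace{\downarrow\cdots\downarrow}_{2l}.$$

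The magnetization is zero, so (2) predicts $P_+=1/2$. However, with probability tending to one, the two up domains fill the alternating region in a time $O(l)$. Meanwhile the two outer walls perform symmetric random walks and move by $o(l)$. The result is two clusters of lengths $4l+o(l)$ and $2l+o(l)$. Example 1 then gives $P_+\to2/3$.

## Larger convincing groups

Now let each block of $q\ge3$ equal consecutive spins convert its left neighbour at rate 1 and its right neighbour at rate 1. This is the model of [8–10]. The initial spins are independent. As in [9], we describe the evolution in terms of domains. We shall show that, as $p\to0$, uniformly in $L\geq p^{-2}$,

$$P_+=p^q+\kappa_q\,p^{q+1}+o(p^{q+1}),\qquad q<\kappa_q<2q-2.\tag{18}$$

Let $H$ be the number of blocks of $q$ consecutive up spins. Consider a wall between an up domain of length at least $q$ and a down domain of length $k$. Its contribution to the drift of $H$ is:

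- $0$ if $k\geq q$, because the wall moves symmetrically;
- $1$ if $2\le k<q$;
- $1+\min(l',q-1)$ if $k=1$, where $l'$ is the length of the next up domain.

Other walls do not contribute. The drift is thus $D=\sum_xd_x$, where $0\le d_x\le q$ and $d_x$ depends only on spins within distance $2q$ of $x$. The system ends in an absorbing state. There $H=L$ if all spins are up, and $H=0$ otherwise. Hence

$$P_+=p^q+\int_0^\infty\langle d_0\rangle_t\,dt.\tag{19}$$

### The coefficient

On the infinite chain, take an up domain of length $q-1+m$, followed by $k\geq1$ down spins and a single up spin. Let all other spins be down, and put $g(m,k)=\int_0^\infty\langle D\rangle_t\,dt$.

The single spin is removed or absorbed at rate at least 1. Before that $D\le2$, and afterwards $D=0$. Therefore $g\le2$. Also $g(0,k)=0$. Conditioning on the first move gives, for $m\ge1$,

$$
\begin{aligned}
4g(m,1)&=g(m+1,1)+g(m-1,1)+2,\\
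4g(m,k)&=g(m+1,k)+g(m-1,k)+g(m+1,k-1)+1&&(2\le k<q),\\
6g(m,k)&=g(m+1,k)+g(m-1,k)+g(m+1,k-1)+g(m-1,k+1)&&(k\ge q).
\end{aligned}\tag{20}
$$

We define $\kappa_q=2\sum_{k\geq1}g(1,k)$.

The system (20) is the fixed-point equation of a monotone contraction in the supremum norm. Bounded supersolutions and subsolutions therefore bound $g$. Put $r=2-\sqrt3$, so that $r+1/r=4$, and try

$$g_u(m,k)=(1-u^m)\,r^{\max(k-q+1,\,0)}.$$

In the three lines of (20), the right side minus the left side is a positive multiple of, respectively,

$$4-u-\frac1u,\qquad4-2u-\frac1u,\qquad6-u-\frac1u-\frac ur-\frac ru.$$

For $u=r$ these equal $0,-r,0$, so $g\le g_u$. For $u=1-1/\sqrt2$ they are all nonnegative, so $g\geq g_u$. Summing over $k$ gives

$$\sqrt2\left(q-\frac{3-\sqrt3}{2}\right)\le\kappa_q\le2(\sqrt3-1)\left(q-\frac{3-\sqrt3}{2}\right).\tag{21}$$

This implies $q<\kappa_q<2q-2$ for all $q\geq3$. For example, $3.34<\kappa_3<3.47$.

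### Early times

Let $t_0=(\ln p)^2$, and let $R$ be a sufficiently large constant multiple of $t_0$. We write $\tilde O$ for bounds that hold up to powers of $|\ln p|$. By (16), influences from beyond distance $R$ before time $t_0$ have probability smaller than any power of $p$.

To compute $\langle d_0\rangle_t$ for $t\le t_0$, we may therefore set all initial spins outside $[-2R,2R]$ down. This window contains $q+2$ or more up spins with probability $\tilde O(p^{q+2})$. With fewer up spins, $D$ vanishes at all times unless they form one domain of length $q$ and one detached spin.

Each such placement has probability $p^{q+1}(1+o(1))$. Summing over positions, separations and the two orientations, monotone convergence gives

$$\int_0^{t_0}\langle d_0\rangle_t\,dt=(\kappa_q+o(1))\,p^{q+1}.\tag{22}$$

### Late times

If $d_x>0$, a down domain shorter than $q$ touches an up domain of length at least $q$. It is then destroyed within unit time with probability at least some $\varepsilon(q)>0$. Hence $\int_{t_0}^\infty\langle D\rangle_t\,dt$ is at most $2q/\varepsilon$ times the expected number of down domains destroyed after $t_0$.

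Domains are never created, and each destruction joins up domains. It therefore suffices to show that the up domains present at $t_0$ which later merge have density $o(p^{q+1})$.

Apply the same localization to a window of radius $6R$, and suppose that it initially contains at most $q+1$ up spins. The following hold up to probabilities smaller than any power of $p$.

- If there is no up block of length $q$, all up spins are gone by time $t_0$, since the leftmost one is removed at rate at least 1.
- Otherwise at most one up domain remains at $t_0$, and its length is at most $R$.

So a site is up at time $t_0$ with probability $\tilde O(p^q)$. Up domains that are longer than $R$, or have another up domain within $5R$ of their left end, have density $\tilde O(p^{q+2})$. By (16), two sites more than $5R$ apart are both up with probability $\tilde O(p^{2q})$.

Call an up domain *isolated* if its length is at most $R$ and both adjacent down domains have length at least $l_0=p^{-7/4}$. The other up domains have density $\tilde O(p^{q+2}+l_0p^{2q})$. This is $o(p^{q+1})$, because $q\geq3$.

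Now follow an isolated domain for a time $\tau=p^{-7/3}$. As long as a down domain has length at least $q$, that length dominates a symmetric simple random walk with jump rate 4. By Kolmogorov's inequality, the probability that either neighbour becomes shorter than $q$ within time $\tau$ is $O(\tau/l_0^2)=O(p^{7/6})$.

Until that happens, the length of the up domain is dominated by such a walk. This walk avoids zero for a time $\tau$ with probability $O(R/\sqrt\tau)=\tilde O(p^{7/6})$. An isolated domain therefore merges with probability $\tilde O(p^{7/6})$, and the isolated domains that merge have density $\tilde O(p^{q+7/6})$.

Late times thus contribute $o(p^{q+1})$ to (19). Together with (21) and (22), this proves (18).

Expanding (3) gives the coefficient $q$ at order $p^{q+1}$. Expanding the formula of Timpanaro and Galam (eq. (7) of the arXiv version of [10]) gives $2q-2$. By (18), the true coefficient lies strictly between them. Neither formula is exact for any $q\geq3$, even in the limit $L\to\infty$.

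## Summary

We described outflow dynamics by the signs of the agreeing pairs and the gaps between them. In these variables every update respects the quadratic identity (8) for a $2\times2$ matrix. As a result, the mean fraction of up-up pairs among agreeing pairs is conserved for every balanced initial distribution.

This gives the exit probability (4) for every ring size and range of influence. For random initial conditions it yields the explicit formula (14), whose limit is the result (1) of [3,4] and whose first correction is given in (15). The Kirkwood approximation succeeds because it shares the exact invariant (17). Its extension (2) is exact for Markov initial conditions, but not for arbitrary ones.

For groups of $q\geq3$ spins we determined the first correction at small density, through the linear system (20) and the bounds (21). It excludes both proposed closed forms. The full exit probability for $q\geq3$ remains open.
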